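\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pef}{\ensuremath{\{\exists,\forall,\land,\lor\}\mbox{-}\mathrm{FO}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\coNP}{\ensuremath{\mathrm{co\mbox{-}NP}}}
\newcommand{\Pspace}{\ensuremath{\mathrm{Pspace}}}
\newcommand{\prboth}{\ensuremath{\mathrm{prNP}\cap\mathrm{prco\mbox{-}NP}}}
\newcommand{\Sigtwo}{\ensuremath{\Sigma_2^{\mathrm{p}}}}
\newcommand{\Sel}{\mathrm{Sel}}
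\newcommand{\at}[2]{[#1{:}#2]}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Back}{\mathrm{Back}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Own}{\mathrm{Own}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Tok}{\mathrm{Tok}}

\title{On the complexity of the promise model checking problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madelaine and Martin proved that model checking positive equality-free first-order logic on a fixed finite structure obeys a tetrachotomy: it is in L, \NP-complete, \coNP-complete or \Pspace-complete. In the promise version, due to Asimi, Barto and Butti, two finite structures $\A$ and $\B$ are fixed and one must tell sentences true on $\A$ from sentences false on $\B$. Their classification left two gaps. We close both and obtain a \emph{pentachotomy} for all finite templates, of which the tetrachotomy is the case $\A=\B$. The templates that were known to be both \NP-hard and \coNP-hard are all \Pspace-complete. The templates of the other gap form a fifth class: they are complete for the promise version of $\NP\cap\coNP$, and so have no polynomial-time algorithm unless $\mathrm{P}=\NP$. Each class is characterised by the presence or absence of specific surjective hyper-morphisms.

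We also show that finiteness cannot be relaxed to the usual hypothesis of infinite-domain constraint satisfaction. Even without a promise, there is a first-order reduct of a finitely bounded homogeneous structure whose model checking problem is \Sigtwo-complete.
\end{abstract}

\section{Introduction}

Fix a logic and a structure $\D$. The \emph{model checking problem} asks which sentences of the logic hold on $\D$, and its complexity is what Vardi calls expression complexity~\cite{Var82}. Madelaine and Martin~\cite{MM18} studied this problem for finite $\D$ and for the fragments of first-order logic obtained by choosing which quantifiers and connectives to allow. The fragment with $\exists$ and $\land$ gives the constraint satisfaction problem (CSP), since classified by Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}. Adding $\forall$ gives the quantified CSP, which remains unclassified~\cite{ZM22}. Adding $\lor$ as well gives \emph{positive equality-free} logic, \pef. The main theorem of~\cite{MM18} is a tetrachotomy for this logic: the problem $\pef(\D)$ is in L, \NP-complete, \coNP-complete or \Pspace-complete, according to which of two kinds of surjective hyper-endomorphism, the A-shops and the E-shops, the structure $\D$ admits.

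The tetrachotomy has since been taken in two directions. The first follows the development of the promise CSP~\cite{AGH17,BBKO21}. Asimi, Barto and Butti~\cite{ABB22} fix a pair $(\A,\B)$ of finite structures, giving a strong and a weak form of each relation, and ask to distinguish the sentences true on $\A$ from those false on $\B$. We write $\pef(\A,\B)$ for this problem. A-shops and E-shops become maps from $\A$ to $\B$, which we call A-morphisms and E-morphisms; an AE-morphism is a single map that is both. The bounds of~\cite{ABB22} are listed in Table~\ref{tab:main}, and they leave two gaps. When there is neither an A-morphism nor an E-morphism, only \NP-hardness and \coNP-hardness were known in general. The following problem is singled out in~\cite{ABB22} as open: given a sentence in three unary predicates $R_1,R_2,R_3$ over $\{1,2,3\}$, is it true when $R_i(x)$ means $x=i$, or false when $R_i(x)$ means $x\neq i$? When there are an A-morphism and an E-morphism but no AE-morphism, the problem was known to lie in both \NP\ and \coNP, and its complexity was otherwise open.

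The second direction concerns infinite structures. Bodirsky, Kozik, Madelaine, Martin and Wrona~\cite{BKMMW24} gave a direct proof of the tetrachotomy, based on sentences that \emph{break} $\land$ or $\lor$. They extended it to the first-order reducts of $(\mathbb{Q};=)$ and of $(\mathbb{Q};<)$ and to the first-order expansions of the random graph. All of these are first-order reducts of finitely bounded homogeneous structures. Their method also settles some further promise templates, but, as they point out, not the open cases of~\cite{ABB22}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|l|l|}
\hline
Case & A & E & AE & Known from \cite{ABB22} & Theorem~\ref{thm:main}\\
\hline\hline
I & yes & yes & yes & in L & in L\\
II & yes & no & no & \NP-complete & \NP-complete\\
III & no & yes & no & \coNP-complete & \coNP-complete\\
IV & no & no & no & \NP-hard and \coNP-hard & \textbf{Pspace-complete}\\
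V & yes & yes & no & in \prboth & \textbf{complete} for \prboth\\
\hline
\end{tabular}
\caption{The pentachotomy for $\pef(\A,\B)$, according to the existence of an A-, E- or AE-morphism from $\A$ to $\B$. Case V is empty when $\A=\B$.}
\label{tab:main}
\end{table}

Our main result is the full classification of $\pef(\A,\B)$ for finite $\A$ and $\B$. Case IV is always \Pspace-complete. Case V is complete for the class \prboth\ of promise problems lying in both \NP\ and \coNP. This class contains problems that are \NP-hard under Turing reductions~\cite{ESY84}, so the promise problem is tractable only when there is an AE-morphism, unless $\mathrm{P}=\NP$.

The difficulty in Case IV is that a promise template need not define a Boolean choice. All it offers is a choice among $k$ options, in which a cheating player may claim every option but one. We show that such choices suffice, by composing a quantified Boolean formula with itself, once for each additional option. The argument is elementary. It also reproves the hardness in Cases II and III, which in~\cite{ABB22} rests on a theorem of Guruswami and Lee about rainbow colourable hypergraphs~\cite{GL18}.

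Our second result shows where the other direction stops. We construct a first-order reduct $\D$ of a finitely bounded homogeneous structure for which $\pef(\D)$ is \Sigtwo-complete. Unless the polynomial hierarchy collapses, neither the tetrachotomy nor the pentachotomy extends to this class of structures.

The paper is organised as follows. Section~\ref{sec:prelim} collects definitions. In Section~\ref{sec:sel} we introduce the selection problem, which is the source of our lower bounds for finite templates, and prove it hard. In Section~\ref{sec:penta} we prove the pentachotomy, and in Section~\ref{sec:infinite} we give the infinite example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Signatures are finite and relational. The domain of a structure $\A$ is a non-empty set $A$, which is finite unless we say otherwise. We write $[k]$ for $\{1,\dots,k\}$. Sentences are taken in prenex form, and the quantifier-free part is called the \emph{matrix}.

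A \emph{promise problem} is a pair of disjoint sets, its yes-instances and its no-instances. It lies in a complexity class if some language of that class contains all the yes-instances and none of the no-instances. We write \prboth\ for the class of promise problems that lie both in \NP\ and in \coNP; the two languages that witness this may differ. Reductions, written $\leq$, are computable in logarithmic space and send yes-instances to yes-instances and no-instances to no-instances.

A pair $(\A,\B)$ of structures of the same signature is a \emph{template} if every sentence of \pef\ true on $\A$ is true on $\B$. The problem $\pef(\A,\B)$ has:
\begin{itemize}
\item Input: a sentence $\varphi$ of \pef.
\item Answer: yes if $\A\models\varphi$, and no if $\B\not\models\varphi$.
\end{itemize}
Thus $\pef(\D)$ is $\pef(\D,\D)$.

\subsection{Methodology}\label{sec:method}

We use two simple principles. The first is \emph{duality}. Let $\overline{\D}$ be obtained from $\D$ by complementing every relation. Let $\overline{\varphi}$ be obtained from $\varphi$ by exchanging $\exists$ with $\forall$ and $\land$ with $\lor$. Then $\D\models\varphi$ if, and only if, $\overline{\D}\not\models\overline{\varphi}$. Hence $\varphi\mapsto\overline{\varphi}$ translates between $\pef(\A,\B)$ and $\pef(\overline{\B},\overline{\A})$, exchanging yes and no.

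The second is \emph{monotonicity}. Let $F$ be built from atoms by $\land$ and $\lor$, and let $F'$ be obtained by replacing each atom with a formula, its \emph{substitute}. Fix truth values for the atoms and for the substitutes. If $F$ is true and every true atom has a true substitute, then $F'$ is true. If $F$ is false and every false atom has a false substitute, then $F'$ is false.

\subsection{Hintikka Games}

In the game for a sentence on a structure, two players assign values to the variables in the order of the prefix. Existential (she) plays the existential variables and Universal (he) the universal ones. She wins if the resulting assignment, the \emph{play}, satisfies the matrix. She has a winning strategy if the sentence is true, and he has one if it is false.

\subsection{Hyper-morphisms}

We view a hyper-operation from $A$ to $B$ as a relation $f\subseteq A\times B$, and put $f(a):=\{b:(a,b)\in f\}$. It is \emph{preserving} from $\A$ to $\B$ if $R(a_1,\dots,a_r)$ in $\A$ implies $R(b_1,\dots,b_r)$ in $\B$ whenever $(a_1,b_1),\dots,(a_r,b_r)\in f$. It is a \emph{surjective hyper-morphism} if, in addition, it projects onto both $A$ and $B$. A pair of finite structures is a template if, and only if, there is a surjective hyper-morphism from $\A$ to $\B$; this is the containment theorem of~\cite{MM18}.

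\begin{definition}[after \cite{MM18,ABB22}]
A surjective hyper-morphism from $\A$ to $\B$ is an \emph{A-morphism} if it contains $\{u\}\times B$ for some $u\in A$, an \emph{E-morphism} if it contains $A\times\{x\}$ for some $x\in B$, and an \emph{AE-morphism} if it is both.
\end{definition}

These are the A-, E- and AE-smuhoms of~\cite{ABB22}. Note that $f$ is preserving from $\A$ to $\B$ exactly when its inverse is preserving from $\overline{\B}$ to $\overline{\A}$. So duality exchanges A-morphisms and E-morphisms.

Given a tuple $\tup{a}\in A^n$, let $\varphi_{\A(\tup{a})}(v_1,\dots,v_n)$ be the conjunction of all atoms $R(v_{\lambda_1},\dots,v_{\lambda_r})$ such that $R(a_{\lambda_1},\dots,a_{\lambda_r})$ holds in $\A$. The indices $\lambda_1,\dots,\lambda_r$ need not be distinct. Clearly $\A\models\varphi_{\A(\tup{a})}(\tup{a})$, and for $\tup{b}\in B^n$,
\begin{equation}\label{eq:canon}
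\B\models\varphi_{\A(\tup{a})}(\tup{b})\iff\{(a_1,b_1),\dots,(a_n,b_n)\}\text{ is preserving.}
\end{equation}

\section{Complexity of the selection problem}\label{sec:sel}

Let $k,l\geq2$. An instance of the \emph{selection problem} $\Sel(k,l)$ is a prenex sentence whose existential variables range over $[k]$ and whose universal variables range over $[l]$. Its matrix is built by $\land$ and $\lor$ from atoms $\at{z}{t}$, where $z$ is a variable and $t$ is a value in its range. In the \emph{strong reading} $\at{z}{t}$ means $z=t$, and in the \emph{weak reading} it means $z\neq t$. The yes-instances are those true in the strong reading, and the no-instances are those false in the weak reading. No instance is both, as one sees by permuting each range without fixed points. We write $\Sel_\exists(k)$ and $\Sel_\forall(l)$ for the restrictions to purely existential and purely universal instances.

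Negating an atom exchanges its two readings. So $\Phi\mapsto\overline{\Phi}$ translates between $\Sel(k,l)$ and $\Sel(l,k)$, exchanging yes and no.

The next lemma is the key step. It adds one option for Existential, at the price of a second instance with the same answer.

\begin{lemma}\label{lem:product}
Let $k\geq3$ and $l\geq2$. From an instance $\Psi$ of $\Sel(k-1,l)$ and an instance $\Phi$ of $\Sel(2,l)$, one can compute in logarithmic space an instance $\Psi[\Phi]$ of $\Sel(k,l)$ such that:
\begin{enumerate}[(i)]
\item if $\Psi$ and $\Phi$ are both yes-instances, then so is $\Psi[\Phi]$;
\item if $\Psi$ and $\Phi$ are both no-instances, then so is $\Psi[\Phi]$; and,
\item if $\Psi$ and $\Phi$ are both purely existential, then so is $\Psi[\Phi]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a dummy variable if necessary, assume that $\Phi$ has an existential variable. For each existential variable $z$ of $\Psi$, take a copy $\Phi_z$ of $\Phi$ on fresh variables. Let $X_z$ be the set of existential variables of this copy; they now range over $[k]$. We obtain $\Psi[\Phi]$ from $\Psi$ by replacing
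\begin{itemize}
\item the quantifier $\exists z$ with the whole prefix of $\Phi_z$, which we call the \emph{block} of $z$;
\item the atom $\at{z}{1}$ with the matrix of $\Phi_z$; and,
\item the atom $\at{z}{t}$, for $2\leq t\leq k-1$, with $\bigwedge_{x\in X_z}\at{x}{t+1}$.
\end{itemize}
The universal variables of $\Psi$ and their atoms are unchanged. Point (iii) is clear.

For (i) we use the strong reading. Existential simulates a play of $\Psi$ in which she follows a winning strategy. If that strategy sets $z:=1$, she plays the block of $z$ by a winning strategy for $\Phi$, and the matrix of $\Phi_z$ becomes true. If it sets $z:=t$ with $t\geq2$, she gives the value $t+1$ to every variable of $X_z$. In both cases the one true atom on $z$ has a true substitute. She wins by monotonicity.

For (ii) we use the weak reading. Universal simulates a play of $\Psi$ in which he follows a winning strategy, and he must supply Existential's moves in it. In the block of $z$ he follows a winning strategy for $\Phi$, for as long as Existential uses only the values $1$ and $2$. If she does so throughout the block, then the matrix of $\Phi_z$ becomes false, and he records $z:=1$. Otherwise she gives some $x\in X_z$ a value $t+1\geq3$, which makes $\at{x}{t+1}$ false. He then finishes the block arbitrarily and records $z:=t$. In both cases the one false atom on $z$ has a false substitute. He wins by monotonicity.
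\end{proof}

\begin{theorem}\label{thm:sel}
For all $k,l\geq2$, the problem $\Sel(k,l)$ is \Pspace-hard, $\Sel_\exists(k)$ is \NP-hard and $\Sel_\forall(l)$ is \coNP-hard.
\end{theorem}
\begin{proof}
Take a quantified Boolean formula with negations only at the atoms, and replace the literals $z$ and $\lnot z$ by $\at{z}{1}$ and $\at{z}{2}$. Each reading of the result is the original formula, with `true' named $1$ in the strong reading and $2$ in the weak reading. Hence $\Sel(2,2)$ is \Pspace-hard and $\Sel_\exists(2)$ is \NP-hard.

Given an instance $\Phi$ of $\Sel(2,l)$, put $\Phi_2:=\Phi$ and $\Phi_j:=\Phi_{j-1}[\Phi]$ for $3\leq j\leq k$. As $k$ is fixed, $\Phi_k$ is computable in logarithmic space. By Lemma~\ref{lem:product} and induction, $\Phi\mapsto\Phi_k$ is a reduction. So, for all $k,l\geq2$,
\[
\Sel(2,l)\leq\Sel(k,l)\qquad\text{and}\qquad\Sel_\exists(2)\leq\Sel_\exists(k).
\]
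Dually, $\Sel(k,2)\leq\Sel(k,l)$ for all $k,l\geq2$, and $\Sel_\forall(l)$ is \coNP-hard. Finally, $\Sel(2,2)\leq\Sel(k,2)\leq\Sel(k,l)$.
\end{proof}

\section{Pentachotomy of $\pef(\A,\B)$}\label{sec:penta}

We can now state the main result. Cases I to III and all the upper bounds are due to Asimi, Barto and Butti~\cite{ABB22}; we include proofs for completeness. The lower bounds of Cases IV and V are new.

\begin{theorem}\label{thm:main}
Let $(\A,\B)$ be a template of finite structures.
\begin{enumerate}[I.]
\item If there is an AE-morphism, then $\pef(\A,\B)$ is in \textup{L}.
\item If there is an A-morphism but no E-morphism, then it is \NP-complete.
\item If there is an E-morphism but no A-morphism, then it is \coNP-complete.
\item If there is neither an A-morphism nor an E-morphism, then it is \Pspace-complete.
\item If there are an A-morphism and an E-morphism but no AE-morphism, then it is complete for \prboth.
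\end{enumerate}
\end{theorem}
\begin{proof}
Evaluating the input $\varphi$ on $\A$ solves the problem in \Pspace.

Let $f\supseteq\{u\}\times B$ be an A-morphism. Consider the sentences whose matrix is satisfied in $\A$ by some assignment $\pi$ that sends every universal variable to $u$. They form a language in \NP\ which contains the yes-instances. Given such a $\pi$, Existential wins on $\B$ by playing each of her variables $v$ inside $f(\pi(v))$. Indeed, every move of Universal lies in $f(u)$, so every atom true under $\pi$ remains true. The language therefore contains no no-instance, and the problem is in \NP. Dually, an E-morphism puts it in \coNP.

Let $f\supseteq(\{u\}\times B)\cup(A\times\{x\})$ be an AE-morphism. Call an atom of $\varphi$ \emph{good} if it holds in $\B$ when its existential variables are set to $x$, whatever the values of its universal variables. Accept if the matrix is true when exactly the good atoms are true. This takes logarithmic space~\cite{Lyn77}. If we accept, then Existential wins on $\B$ by always playing $x$. If $\A\models\varphi$, then there is a $\pi$ as above, every atom true under $\pi$ is good, and we accept.

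This proves the upper bounds. Hardness for Cases II to IV is proved in \S\ref{sec:caseIV}, and for Case V in \S\ref{sec:caseV}.
\end{proof}

\subsection{Proving Hardness}

Outside Case I there is no AE-morphism. Then $|A|,|B|\geq2$, since otherwise a surjective hyper-morphism would be all of $A\times B$. Likewise some relation of $\A$ is non-empty, so $\varphi_{\A(\tup{a})}$ is a non-empty conjunction whenever $\tup{a}$ lists every element of $A$.

Our gadgets use variables $\tup{x}=(x_s)_{s\in A^B}$ indexed by the functions from $B$ to $A$, and variables $\tup{y}=(y_t)_{t\in B^A}$ indexed by the functions from $A$ to $B$. For $i\in B$ and $j\in A$, put
\[
\tup{a}^i:=(s(i))_{s\in A^B}\qquad\text{and}\qquad\tup{b}^j:=(t(j))_{t\in B^A}.
\]
These are the honest moves: $\tup{a}^i$ is a value for $\tup{x}$ in $\A$, and $\tup{b}^j$ is a value for $\tup{y}$ in $\B$. We say that a value $\xi\colon A^B\to B$ for $\tup{x}$ in $\B$ \emph{concedes} $i\in B$ if
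\[
A\times\{i\}\subseteq\{(s(i),\xi(s)):s\in A^B\}.
\]
Similarly, a value $\eta\colon B^A\to A$ for $\tup{y}$ in $\A$ \emph{concedes} $j\in A$ if
\[
\{j\}\times B\subseteq\{(\eta(t),t(j)):t\in B^A\}.
\]

\begin{lemma}\label{lem:concede}
Every $\xi$ concedes some $i\in B$, and every $\eta$ concedes some $j\in A$.
\end{lemma}
\begin{proof}
Suppose that $\xi$ concedes nothing. For each $i\in B$ choose $s_0(i)\in A$ such that no $s$ has $s(i)=s_0(i)$ and $\xi(s)=i$. Taking $i:=\xi(s_0)$ and $s:=s_0$ gives a contradiction. The second claim is symmetric.
\end{proof}

\subsubsection{Cases II, III and IV: NP-, co-NP- and Pspace-hardness}\label{sec:caseIV}

The following definition is modelled on that of~\cite{BKMMW24}, where the width is two and the corresponding case of Proposition~\ref{prop:break} is proved.

\begin{definition}
We say that \emph{$\land$ breaks} on $(\A,\B)$ \emph{with width $k\geq 2$} if there are a prefix $P$ and positive quantifier-free formulae $\alpha_1,\dots,\alpha_k$ in its variables such that
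\[
\A\models P\,\alpha_i\ \text{ for every }i,\qquad\text{but}\qquad\B\not\models P\,(\alpha_1\land\dots\land\alpha_k).
\]
Dually, \emph{$\lor$ breaks with width $l\geq 2$} if there are $P'$ and $\beta_1,\dots,\beta_l$ such that
\[
\A\models P'\,(\beta_1\lor\dots\lor\beta_l),\qquad\text{but}\qquad\B\not\models P'\,\beta_j\ \text{ for every }j.
\]
\end{definition}

\begin{proposition}\label{prop:break}
Let $(\A,\B)$ be a template, finite or infinite. Then $\pef(\A,\B)$ is \NP-hard if $\land$ breaks with some width, \coNP-hard if $\lor$ does, and \Pspace-hard if both do.
\end{proposition}
\begin{proof}
Suppose that both break, with widths $k$ and $l$. We reduce from $\Sel(k,l)$, which is hard by Theorem~\ref{thm:sel}. Replace each $\exists z$ by a fresh copy of $P$, and $\at{z}{i}$ by the corresponding copy of $\alpha_i$. Replace each $\forall w$ by a fresh copy of $P'$, and $\at{w}{j}$ by the corresponding copy of $\beta_j$.

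Given a yes-instance, Existential plays on $\A$ while simulating a winning play in the strong reading. When her strategy sets $z:=i$, she plays the copy of $P$ so as to make $\alpha_i$ true. She plays the copy of $P'$ for $w$ so as to make some $\beta_j$ true, and records $w:=j$. Every true atom has a true substitute, so she wins.

Given a no-instance, Universal plays on $\B$ while simulating a winning play in the weak reading. When his strategy sets $w:=j$, he makes $\beta_j$ false. He plays the copy of $P$ for $z$ so as to make some $\alpha_i$ false, and records $z:=i$. Every false atom has a false substitute, so he wins.

If only one connective breaks, the same reduction applies to $\Sel_\exists(k)$ or $\Sel_\forall(l)$.
\end{proof}

\begin{lemma}\label{lem:break}
Let $(\A,\B)$ be a finite template. If there is no E-morphism, then $\land$ breaks with width $|B|$. If there is no A-morphism, then $\lor$ breaks with width $|A|$.
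\end{lemma}
\begin{proof}
By duality it suffices to prove the first claim. Take variables $\tup{v}=(v_b)_{b\in B}$, let $P:=\forall\tup{v}\,\exists\tup{x}$, and for $i\in B$ let
\[
\alpha_i:=\bigvee_{g\in A^B}\varphi_{\A(g,\tup{a}^i)}(\tup{v},\tup{x}).
\]
On $\A$, Existential satisfies $\alpha_i$ by playing $\tup{a}^i$, whichever $g$ Universal has played.

On $\B$, let Universal play $v_b:=b$ for all $b$, and let $\xi$ be Existential's reply. By Lemma~\ref{lem:concede}, $\xi$ concedes some $i$. Suppose that $\alpha_i$ holds, through the disjunct for $g$. By~\eqref{eq:canon}, the relation
\[
\{(g(b),b):b\in B\}\cup\{(s(i),\xi(s)):s\in A^B\}
\]
is preserving. It projects onto $B$ and contains $A\times\{i\}$, so it is an E-morphism, a contradiction. Hence $\alpha_i$ is false and Universal wins.
\end{proof}

Together, Proposition~\ref{prop:break} and Lemma~\ref{lem:break} give the lower bounds in Cases II, III and IV.

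\subsubsection{Case V: hardness for \prboth}\label{sec:caseV}

Assume only that there is no AE-morphism. We use a gadget in which both players make a choice. For $i\in B$ and $j\in A$, let
\[
\theta_{i,j}(\tup{x},\tup{y}):=\bigvee_{\eta\text{ concedes }j}\varphi_{\A(\tup{a}^i,\eta)}(\tup{x},\tup{y}).
\]
The disjunction is not empty, as the constant function with value $j$ concedes $j$.

\begin{lemma}\label{lem:theta}
For all $i\in B$ and $j\in A$:
\begin{enumerate}[(i)]
\item if $\eta$ concedes $j$, then $\A\models\theta_{i,j}(\tup{a}^i,\eta)$; and,
\item if $\xi$ concedes $i$, then $\B\not\models\theta_{i,j}(\xi,\tup{b}^j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (i) is immediate. If (ii) fails, then by~\eqref{eq:canon} there is an $\eta$ conceding $j$ such that
\[
\{(s(i),\xi(s)):s\in A^B\}\cup\{(\eta(t),t(j)):t\in B^A\}
\]
is preserving. This relation contains both $A\times\{i\}$ and $\{j\}\times B$, so it is an AE-morphism.
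\end{proof}

\begin{proposition}
If a finite template has no AE-morphism, then every problem in \prboth\ reduces to $\pef(\A,\B)$.
\end{proposition}
\begin{proof}
Let $k:=|B|$ and $l:=|A|$, and identify $B$ with $[k]$ and $A$ with $[l]$. Let $I$ be an instance of a problem in \prboth. Since the problem lies in both \NP\ and \coNP, Theorem~\ref{thm:sel} lets us compute an instance $\exists z_1\dots z_m\,F$ of $\Sel_\exists(k)$ and an instance $\forall w_1\dots w_n\,G$ of $\Sel_\forall(l)$. Both are yes-instances if $I$ is, and both are no-instances if $I$ is.

Take copies $\tup{x}_1,\dots,\tup{x}_m$ of $\tup{x}$ and $\tup{y}_1,\dots,\tup{y}_n$ of $\tup{y}$. Let $G_{p,i}$ be $G$ with each atom $\at{w_q}{j}$ replaced by $\theta_{i,j}(\tup{x}_p,\tup{y}_q)$. Let $H$ be $F$ with each atom $\at{z_p}{i}$ replaced by $G_{p,i}$. We output
\[
\exists\tup{x}_1\dots\tup{x}_m\;\forall\tup{y}_1\dots\tup{y}_n\;H.
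\]

Suppose that $I$ is a yes-instance, and let $(i_1,\dots,i_m)$ satisfy $F$ in the strong reading. On $\A$, Existential plays $\tup{x}_p:=\tup{a}^{i_p}$. Universal's value for $\tup{y}_q$ concedes some $j_q$, by Lemma~\ref{lem:concede}. By Lemma~\ref{lem:theta}(i), $\theta_{i_p,j_q}(\tup{x}_p,\tup{y}_q)$ is true for all $p$ and $q$. Like every assignment, $(j_1,\dots,j_n)$ satisfies $G$ in the strong reading. By monotonicity each $G_{p,i_p}$ is true, and then so is $H$.

Suppose that $I$ is a no-instance, and let $(j_1,\dots,j_n)$ falsify $G$ in the weak reading. On $\B$, Universal plays $\tup{y}_q:=\tup{b}^{j_q}$. Existential's value for $\tup{x}_p$ concedes some $i_p$. By Lemma~\ref{lem:theta}(ii), $\theta_{i_p,j_q}(\tup{x}_p,\tup{y}_q)$ is false for all $p$ and $q$. By monotonicity each $G_{p,i_p}$ is false. Like every assignment, $(i_1,\dots,i_m)$ falsifies $F$ in the weak reading, so $H$ is false.
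\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Consequences and Examples}

When $\A=\B$, an A-morphism followed by an E-morphism is an AE-morphism. Case V is then empty, and Theorem~\ref{thm:main} is the tetrachotomy of~\cite{MM18}. In general Case V differs from the other four. Its problems are neither \NP-hard nor \coNP-hard under many-one reductions unless $\NP=\coNP$, and yet they are intractable.

\begin{corollary}
A finite template either has an AE-morphism, and then $\pef(\A,\B)$ is in \textup{L}, or else $\pef(\A,\B)$ is \NP-hard under polynomial-time Turing reductions.
\end{corollary}
\begin{proof}
We recall an argument of Even, Selman and Yacobi~\cite{ESY84} (see also~\cite{Gol05}). Given two Boolean formulae of which exactly one is satisfiable, consider the problem of saying which. It lies in \prboth, so it reduces to $\pef(\A,\B)$ when there is no AE-morphism. To test a formula $\psi$ for satisfiability, query the pair $(\psi[z:=0],\psi[z:=1])$, fix $z$ as the answer indicates, and repeat. Each step preserves satisfiability, whatever is answered outside the promise. At the end, evaluate.
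\end{proof}

The next two templates are taken from~\cite{ABB22}, where their complexity was left open.

\begin{example}
Let $\A:=([3];\{1\},\{2\},\{3\})$ and $\B:=([3];\{2,3\},\{1,3\},\{1,2\})$, the template mentioned in the introduction. A preserving relation contains no pair $(a,a)$, so there is no A-morphism and no E-morphism. The problem, which is $\Sel(3,3)$, is \Pspace-complete.
\end{example}

\begin{example}
Let $\A:=([3];\{(1,2,3)\})$ and $\B:=([3];R)$, where
\[
R:=\bigl([3]\times\{2\}\times\{3\}\bigr)\cup\bigl(\{1,2\}\times\{2\}\times\{2,3\}\bigr).
\]
A relation $f$ is preserving when $f(1)\times f(2)\times f(3)\subseteq R$. The first product above gives an A-morphism and the second an E-morphism. An AE-morphism would need $f(1)=[3]$ and $2\in f(2)\cap f(3)$, but $(3,2,2)\notin R$. The problem is complete for \prboth.
\end{example}

\section{The infinite case}\label{sec:infinite}

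A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} if the finite structures that embed in it are described by finitely many forbidden substructures. A \emph{first-order reduct} has the same domain, and relations that are first-order definable in the structure.

\begin{theorem}\label{thm:infinite}
There is a first-order reduct $\D$ of a finitely bounded homogeneous structure such that $\pef(\D)$ is \Sigtwo-complete.
\end{theorem}

The idea is to give Universal a strategy that is optimal for every sentence, but which requires him to solve an \NP-hard problem. An element $y$ played by Existential may arrange Universal's earlier moves along a path and put a digraph on them. A later element $z$ of Universal may properly 3-colour part of this digraph. His best move will be to colour the longest initial segment of the path that he can. Existential then inspects the path with a chain of \emph{tokens} $t$, which she may switch off after meeting an uncoloured point. The relation $\Back$ below also lets her switch them off if Universal has repeated an element, or has played two elements that are not adjacent.

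\subsection{The Structure}

Consider a signature with a unary symbol $W$, binary symbols $\sim,\First,\Pt,\Own,\On$, and ternary symbols $\Succ,\Back,\Edge,\Col_1,\Col_2,\Col_3$. We call $u$ and $v$ \emph{adjacent} if $u\sim v$. Let $\K$ be the class of finite structures in which $\sim$ is symmetric and irreflexive, and the following hold for all elements, distinct or not.
\begin{enumerate}[(K1)]
\item $R(y,u)\land R(y,v)\to u\not\sim v$, for each $R\in\{\First,\Pt,\Own\}$.
\item $\Succ(y,u,v)\land\Succ(y,u,v')\to v\not\sim v'$.
\item $\First(y,u)\land\Back(y,v,u)\to v\not\sim u$.
\item $\Succ(y,u',u)\land\Back(y,v,u)\land v\sim u\land v\sim u'\to\Back(y,v,u')$.
\item $\Edge(y,u,v)\land\Col_c(y,z,u)\to\lnot\Col_c(y,z,v)$, for each $c\in[3]$.
\end{enumerate}
A violation of any of these conditions involves at most four elements, any two of which occur together in a tuple of some relation. So $\K$ is closed under substructures and free amalgams. By Fra\"iss\'e's theorem~\cite{Hod97}, there is a countable homogeneous structure $\C$ whose finite substructures are, up to isomorphism, the members of $\K$. It is finitely bounded. By homogeneity, a player may always choose a \emph{new} element and prescribe the tuples it forms with the elements played so far, provided the result lies in $\K$.

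Abbreviate $\Col_1\lor\Col_2\lor\Col_3$ by $\Col$, and $\Own(t,z)\land\Pt(t,u)$ by $\Tok(t,z,u)$. We define four \emph{kernels}:
\begin{align*}
\mathit{start}(y,t;z,u)&:=\Tok(t,z,u)\land\First(y,u)\land\On(y,t),\\
\mathit{stop}(y,t;\,)&:=\lnot\On(y,t),\\
\mathit{step}(y,t,t';z,u,v)&:=\Tok(t,z,u)\land\Tok(t',z,v)\land{}\\
&\qquad\bigl(\On(y,t)\land\Col(y,z,u)\land\lnot\Back(y,v,u)\to\Succ(y,u,v)\land\On(y,t')\bigr),\\
\mathit{gap}(y,t,t';z,u,v)&:=\Tok(t,z,u)\land\Tok(t',z,v)\land\bigl(\On(y,t)\land\On(y,t')\to\lnot\Edge(y,u,v)\bigr).
\end{align*}
The structure $\D$ has the domain of $\C$ and four relations $\mathsf{Start},\mathsf{Stop},\mathsf{Step},\mathsf{Gap}$. The relation with kernel $\kappa(\tup{p};\tup{q})$ is defined by
\[
\bigwedge_{p\in\tup{p}}W(p)\;\land\;\Bigl(\kappa(\tup{p};\tup{q})\lor\bigvee_{q\in\tup{q}}W(q)\Bigr).
\]

\subsection{An Optimal Strategy for Universal}

We define \emph{standard} moves of Universal inductively. Suppose that his moves so far are distinct and pairwise adjacent. The \emph{path} of an element $y$ already played is the longest sequence $u_1,\dots,u_p$ of distinct moves of Universal such that $\First(y,u_1)$ and $\Succ(y,u_i,u_{i+1})$ for all $i<p$. It may be empty, and it is unique by (K1) and (K2). For $i\leq p$, let $G_y[i]$ be the digraph on $[i]$ with an edge $(j,j')$ whenever $\Edge(y,u_j,u_{j'})$. Let $m(y)\geq0$ be the largest $i\leq p$ such that $G_y[i]$ is 3-colourable.

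A move $z$ is \emph{standard} if it is a new element, and the only tuples that contain $z$ and otherwise consist of earlier elements are:
\begin{itemize}
\item $z\sim u$ and $u\sim z$, for each earlier move $u$ of Universal; and,
\item for each earlier element $y$, with path $u_1,\dots,u_p$, the tuples $\Col_{c(i)}(y,z,u_i)$ for $i\leq m(y)$, where $c$ is some proper 3-colouring of $G_y[m(y)]$.
\end{itemize}
In particular $W(z)$ fails. These tuples violate none of (K1)--(K5), so a standard move always exists. A play is \emph{standard} if all of Universal's moves in it are. When discussing a fixed play, we identify variables with their values.

\begin{lemma}\label{lem:standard}
In a standard play the following hold.
\begin{enumerate}[(i)]
\item If a tuple of variables satisfies $\First$, $\Pt$, $\Own$ or $\Succ$, then the one quantified last is existential. Hence the path of $y$ consists of variables preceding $y$, and never changes once $y$ is played.
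\item For each $t$ there is at most one universal $u$ with $\Pt(t,u)$, and at most one universal $z$ with $\Own(t,z)$. Both precede $t$.
\item Let $u_1,\dots,u_p$ be the path of $y$, let $i\leq p$ and let $v$ be universal. If $\Back(y,v,u_i)$, then $v\in\{u_1,\dots,u_i\}$. If $\Succ(y,u_i,v)$, then $v\in\{u_1,\dots,u_i\}$, or $i<p$ and $v=u_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (i) follows from the definition of a standard move, and (ii) from (i) and (K1). For (iii), suppose that $v\notin\{u_1,\dots,u_i\}$, so that $v$ is adjacent to each of these. If $\Back(y,v,u_i)$, then repeated use of (K4) gives $\Back(y,v,u_1)$, contradicting (K3). If $\Succ(y,u_i,v)$, then $i<p$ by maximality of the path, and $v=u_{i+1}$ by (K2).
\end{proof}

\begin{proposition}\label{prop:optimal}
A sentence of \pef\ holds on $\D$ if, and only if, some standard play satisfies its matrix.
\end{proposition}
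\begin{proof}
(Forwards.) Play a winning strategy of Existential against standard moves.

(Backwards.) Fix a standard play $\pi$ that satisfies the matrix. We give Existential a strategy for the \emph{real} play, in which Universal moves arbitrarily. We write $\hat{v}$ for the real value of a variable $v$; variables without hats, and all paths, refer to $\pi$. For an existential variable $y$ with path $u_1,\dots,u_p$, let $r(y)\leq p$ be largest such that $\hat{u}_1,\dots,\hat{u}_{r(y)}$ are pairwise adjacent. These elements are distinct, and $r(y)\geq1$ if $p\geq1$.

At an existential variable $x$ she plays a new element $\hat{x}$. The tuples that contain $\hat{x}$ and otherwise consist of earlier elements are exactly the following.
\begin{enumerate}[(a)]
\item $W(\hat{x})$.
\item $\Pt(\hat{x},\hat{u})$ if $u$ is universal and $\Pt(x,u)$; and $\Own(\hat{x},\hat{z})$ if $z$ is universal and $\Own(x,z)$.
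\item With $u_1,\dots,u_p$ the path of $x$ and $r:=r(x)$:
\begin{itemize}
\item $\First(\hat{x},\hat{u}_1)$ if $r\geq1$, and $\Succ(\hat{x},\hat{u}_i,\hat{u}_{i+1})$ for $i<r$;
\item $\Edge(\hat{x},\hat{u}_i,\hat{u}_j)$ for those $i,j\leq r$ with $\Edge(x,u_i,u_j)$;
\item $\Back(\hat{x},d,\hat{u}_i)$ for $i\leq r$ and each earlier element $d$ that is not adjacent to all of $\hat{u}_1,\dots,\hat{u}_i$.
\end{itemize}
\item For existential variables $y$ and $t$, possibly equal, of which $x$ is the later: $\On(\hat{y},\hat{t})$, provided that $\On(y,t)$ and there are a universal $z$ and an $i\leq r(y)$ such that $\Tok(t,z,u_i)$ and $\Col(\hat{y},\hat{z},\hat{u}_j)$ for all $j<i$. Here $u_1,u_2,\dots$ is the path of $y$.
\end{enumerate}
By Lemma~\ref{lem:standard}, these rules mention only elements already played. They put $\hat{x}$ in no tuple of $\sim$ or $\Col_c$. So in a violation of (K1)--(K5), $\hat{x}$ could only take the role of $y$, and (K5) cannot be violated. Condition (K1) holds by Lemma~\ref{lem:standard}(ii) and (c). Condition (K2) holds since $\hat{u}_1,\dots,\hat{u}_r$ are distinct, and (K3) and (K4) hold by the definition of $\Back$ in (c). The move is therefore legal.

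By monotonicity, it remains to show that each atom true under $\pi$ is true in the real play. Let the atom have kernel $\kappa(\tup{p};\tup{q})$. The variables in $\tup{p}$ satisfy $W$, so they are existential, and their real values satisfy $W$ by (a). If a variable in $\tup{q}$ is existential, then we are done by (a). Otherwise $\kappa$ holds under $\pi$, and we show that it holds in the real play. The conjuncts $\Tok$ carry over by (b). Let $u_1,\dots,u_p$ be the path of $y$.

\emph{Stop.} By (d), $\On(\hat{y},\hat{t})$ implies $\On(y,t)$.

\emph{Start.} As $u$ is universal and $\First(y,u)$, we have $u=u_1$. Apply (c), and (d) with $i=1$.

\emph{Gap.} Suppose that $\On(\hat{y},\hat{t})$ and $\On(\hat{y},\hat{t}')$. By (d) and Lemma~\ref{lem:standard}(ii), $u=u_i$ and $v=u_j$ for some $i,j\leq r(y)$, and both $\On(y,t)$ and $\On(y,t')$ hold. So $\Edge(y,u_i,u_j)$ fails, and by (c) so does $\Edge(\hat{y},\hat{u}_i,\hat{u}_j)$.

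\emph{Step.} Suppose that $\On(\hat{y},\hat{t})$, $\Col(\hat{y},\hat{z},\hat{u})$ and $\lnot\Back(\hat{y},\hat{v},\hat{u})$. By (d) and Lemma~\ref{lem:standard}(ii), we have $\On(y,t)$ and $u=u_i$ for some $i\leq r(y)$, and $\Col(\hat{y},\hat{z},\hat{u}_j)$ holds for all $j\leq i$. The variable $z$ comes after $y$, because $\hat{y}$ forms no $\Col$ tuple with earlier elements. By (c) and (K5), $G_y[i]$ is 3-colourable. Since the move at $z$ in $\pi$ is standard, $\Col(y,z,u_i)$ holds. The kernel now gives $\Back(y,v,u_i)$, or both $\Succ(y,u_i,v)$ and $\On(y,t')$. By Lemma~\ref{lem:standard}(iii), either $v\in\{u_1,\dots,u_i\}$, or $v=u_{i+1}$ and $\On(y,t')$. In both cases $v$ precedes $y$. So, by (c), $\lnot\Back(\hat{y},\hat{v},\hat{u}_i)$ says that $\hat{v}$ is adjacent to all of $\hat{u}_1,\dots,\hat{u}_i$. This excludes the first case and shows that $i+1\leq r(y)$. Now (c) gives $\Succ(\hat{y},\hat{u},\hat{v})$ and (d) gives $\On(\hat{y},\hat{t}')$.
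\end{proof}

\subsection{Proving Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
(Membership.) Guess a structure and a map from the variables of the input onto its domain. Check that the structure lies in $\K$, that the matrix holds, and that the play is standard. Only the computation of the numbers $m(y)$ goes beyond polynomial time, and an \NP\ oracle suffices for it. Every member of $\K$ embeds in $\C$, so Proposition~\ref{prop:optimal} puts the problem in $\NP^{\NP}=\Sigtwo$.

(Hardness.) We reduce from the following problem. We are given a digraph $([n],E)$ and disjoint two-element sets $\{e_h,e'_h\}$ of \emph{optional} edges outside $E$. A digraph is \emph{admissible} if it results from adding to $E$ at most one edge of each set. Is some admissible digraph not 3-colourable?

To see that this is \Sigtwo-hard, start from a sentence $\exists\tup{p}\,\forall\tup{q}\,\lnot\psi$ with $\psi$ in 3-CNF~\cite{Sto76}. The usual reduction to 3-colourability~\cite{GJS76} builds from $\psi$ a graph with a triangle $T,F,N$ and, for each variable, a vertex adjacent to $N$. A truth assignment satisfies $\psi$ exactly when the corresponding colouring of these vertices extends to the whole graph. Orient the edges arbitrarily, and take the optional set $\{(p,T),(p,F)\}$ for each $p\in\tup{p}$. Adding one of its edges fixes the value of $p$, which proves the claim. We may assume that vertex $n$ meets no edge, optional or not.

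Write $\gamma_{(i,j)}$ for $\mathsf{Gap}(y,t_i,t_j;z,u_i,u_j)$, and let $Z\subseteq[n]^2$ consist of the pairs that are neither in $E$ nor optional. We output
\begin{multline*}
\forall u_1\dots u_n\,\exists y\,\forall z\,\exists t_1\dots t_n\quad
\mathsf{Start}(y,t_1;z,u_1)\land\mathsf{Stop}(y,t_n)\\
{}\land\bigwedge_{i<n}\mathsf{Step}(y,t_i,t_{i+1};z,u_i,u_{i+1})
\land\bigwedge_{e\in Z}\gamma_e\land\bigwedge_h(\gamma_{e_h}\lor\gamma_{e'_h}).
\end{multline*}
By Proposition~\ref{prop:optimal} we need only consider standard plays.

Suppose that $H$ is admissible and not 3-colourable. Let $y$ be new, with $W(y)$, $\First(y,u_1)$, $\Succ(y,u_i,u_{i+1})$ for $i<n$, and $\Edge(y,u_i,u_j)$ for the edges $(i,j)$ of $H$. Since vertex $n$ is isolated, $m(y)\leq n-2$. After a standard move $z$, let each $t_i$ be new, with $W(t_i)$ and $\Tok(t_i,z,u_i)$, and with $\On(y,t_i)$ exactly when $i\leq m(y)+1$. These moves are legal. As $\Col(y,z,u_i)$ holds only for $i\leq m(y)$, the matrix is satisfied.

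Conversely, suppose that a standard play satisfies the matrix. Neither $z$ nor any $u_i$ satisfies $W$, so each true atom has a true kernel. In particular $\First(y,u_1)$ and $\On(y,t_1)$. Let $i$ be largest such that $\On(y,t_j)$ for all $j\leq i$ and $\Succ(y,u_j,u_{j+1})$ for all $j<i$. The $\mathsf{Stop}$ atom gives $i<n$. The path of $y$ begins with $u_1,\dots,u_i$, so $\Back(y,u_{i+1},u_i)$ fails by Lemma~\ref{lem:standard}(iii). By the choice of $i$, the $i$th $\mathsf{Step}$ atom forces $\lnot\Col(y,z,u_i)$. Hence $G_y[i]$ is not 3-colourable. Since $\On(y,t_j)$ holds for all $j\leq i$, the $\mathsf{Gap}$ atoms show that $G_y[i]$ has no edge from $Z$ and at most one edge from each optional set. So $G_y[i]$ is contained in an admissible digraph, which is not 3-colourable either.
\end{proof}

By Proposition~\ref{prop:optimal}, $\lor$ does not break on $(\D,\D)$ with any width. For the structures classified in~\cite{BKMMW24}, this property yields membership in \NP. Theorem~\ref{thm:infinite} shows that it does not do so for all first-order reducts of finitely bounded homogeneous structures, unless $\NP=\coNP$.

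\section{Conclusion}

We have determined the complexity of $\pef(\A,\B)$ for every finite template. Up to duality, Asimi, Barto and Butti reduce the study of promise model checking to four fragments, and they classify the one given by $\{\exists,\land,\lor\}$~\cite{ABB22}. With Theorem~\ref{thm:main}, the only fragments left are those of the promise CSP and its quantified version, about which we claim nothing.

For infinite templates we do not have a classification. The lower bounds of Proposition~\ref{prop:break} hold for all of them, but Theorem~\ref{thm:infinite} shows that the upper bounds fail in a well-behaved setting, unless the polynomial hierarchy collapses. Two questions remain. Does every level of the hierarchy occur among the first-order reducts of finitely bounded homogeneous structures? And does the dichotomy between L and \NP-hardness under Turing reductions, proved in~\cite{BKMMW24} for single structures and here for finite pairs, hold for all infinite pairs?

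\end{document}
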